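# Exact error bars and model violation tests for quantum measurement fits

Claude

*Autonomous unpublished manuscript*

## Abstract

A qubit measurement returns one bit per shot, and the variance of that bit depends on the probability being estimated. Weighted fits, their error bars and the $\chi^2$ model violation all rely on an estimate of this variance. They are usually justified by simulation or by asymptotics.

In this paper we construct a test whose false alarm probability is at most $\alpha$ for every model and every number of shots $N\ge3$. For linear models and $N\ge4c$, its power is at least that of the $\chi^2$ test on Gaussian data with known variances, minus $\epsilon$, once $c/N$ is added to each single-shot variance. The constant $c$ depends only on $\alpha$ and $\epsilon$. It does not depend on the number of data points, the number of parameters, or how close the probabilities are to 0 and 1. When the counts are large, no test has better worst-case power. Inverting the test gives error bars with guaranteed coverage and Cramér–Rao length. The power bound extends to smooth nonlinear models, with $c$ depending on the model.

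## 1 Introduction

A calibration experiment repeats a cycle of preparation, control and readout $N$ times at each of $m$ settings $x_j$. The number of $|1\rangle$ outcomes at setting $j$ is binomial, with an unknown probability $p_j$ and single-shot variance
$$\sigma_j^2=p_j(1-p_j).$$
A model $p_j=F(x_j,\theta)$, such as a sine or an exponential, is fitted to the counts. One then wants to know how accurate the parameters are and whether the model describes the data.

Eendebak [1] considers both questions. The simulations there show that carefully regularized weighted least squares (WLS) and maximum likelihood can be more precise than ordinary least squares (OLS). The model violation $N_\sigma=(\chi^2-r)/\sqrt{2r}$, with $r$ degrees of freedom [2], is read as a standard normal variable. Neither conclusion comes with a guarantee at finite $N$.

For Gaussian data with known variances, the $\chi^2$ test has exact level and optimal worst-case power in every dimension. Earlier methods recover parts of this benchmark:

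- The limit theorem of [3] allows many data points but a fixed number of parameters. The test of [4] allows many parameters, but is asymptotic and uses unweighted fits.
- The witness test of [5] and universal inference [6] are valid at every $N$, but conservative.
- Intervals that are both valid at finite sample size and asymptotically sharp are known for a scalar mean [7, 8] and for OLS coefficients in fixed dimension [9]. In a fixed model one can also maximize a p-value over the nuisance parameters [10].

In this paper we obtain finite-sample validity and sharp power together, uniformly in the dimension and up to the boundary. To our knowledge no earlier test does this.

## 2 Methods

We group the shots into rounds $X_1,\dots,X_N\in\{0,1\}^m$, each containing one shot per setting. If only counts were stored, a random ordering of the shots produces such rounds.

We test a hypothesis $p\in\mathcal H$ within a larger set $\mathcal M$, where $\mathcal H\subset\mathcal M\subset\mathbb R^m$. There are two main cases.

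- **Error bars.** $\mathcal M$ is the model and $\mathcal H$ fixes the parameters of interest.
- **Model violation.** $\mathcal H$ is the model and $\mathcal M$ contains all of $[0,1]^m$.

The pair is *linear* if both sets are affine subspaces. We write $r=\dim\mathcal M-\dim\mathcal H\ge1$. Euclidean and Frobenius norms are $|\cdot|$ and $\|\cdot\|_F$.

### 2.1 Fitting methods

#### 2.1.1 Regularization

Fix $c\ge0$ and put $\nu=(1+4c/N)^{-1/2}$. We flip each recorded bit independently with probability $(1-\nu)/2$. This acts on the probabilities and variances as
$$p_j\mapsto\tfrac12+\nu(p_j-\tfrac12),\qquad \sigma_j^2\mapsto\nu^2(\sigma_j^2+c/N).\tag1$$
We apply the same affine map to $\mathcal H$ and $\mathcal M$ and keep the notation. If $N\ge4c$, the flipped data have $N\sigma_j^2\ge c/2$ for all $j$.

#### 2.1.2 Bootstrapping

We set aside $n_0$ pilot rounds and number the others $1,\dots,n$, where $n=N-n_0\ge2$. From the pilot counts $k_j$ we form
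$$\tilde p_j=\frac{k_j}{n_0},\qquad v_j=\frac{(k_j+3)(n_0-k_j+3)}{(n_0+2)^2},\qquad V=\operatorname{diag}(v_j).$$
Rescaling by pilot counts is the flattening idea of Diakonikolas and Kane [11].

#### 2.1.3 Initial estimates

For a linear pair, let $p^0$ be any point of $\mathcal H$, and let $E_0\subset E_1$ be the direction spaces of $\mathcal H$ and $\mathcal M$.

For other pairs, fix a small $s>0$ and form the box of Wilson intervals
$$\mathcal C=\Big\{p'\in[0,1]^m:\ (\tilde p_j-p'_j)^2\le\frac{m}{sn_0}\,p'_j(1-p'_j)\ \text{ for all }j\Big\}.$$
If $\mathcal H\cap\mathcal C$ is empty, we reject. Otherwise we use the pilot to pick $p^0\in\mathcal H\cap\mathcal C$, and take $E_0\subset E_1$ to be the tangent spaces at $p^0$. Where these do not exist, any nested subspaces may be used.

Let the $m\times r$ matrix $O$ have orthonormal columns spanning the orthogonal complement of $V^{-1/2}E_0$ in $V^{-1/2}E_1$. Put
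$$U=V^{-1/2}O,\qquad Y_t=U^{\mathsf T}(X_t-p^0)/\sqrt n .$$
Then $U^{\mathsf T}$ vanishes on $E_0$, and $|\sum_tY_t|^2$ is the difference between the WLS costs of the two linearized fits.

### 2.2 Evaluation criteria

A test has *level* $\alpha$ if it rejects with probability at most $\alpha$ at every $p\in\mathcal H\cap[0,1]^m$. We measure deviations from the hypothesis, before flipping, by
$$\lambda_c(p)=N\inf_{p'\in\mathcal H}\sum_j\frac{(p_j-p'_j)^2}{\sigma_j^2+c/N}.$$
By (1), this equals $\lambda_0$ for the flipped data.

Let $\chi^2_r(\lambda)$ be a noncentral $\chi^2$ variable and put $\bar\chi_r(\lambda)=(\chi_r^2(\lambda)-r)/\sqrt{2r}$. Our benchmark is $\pi_r(\lambda)$, the power of the level-$\alpha$ Gaussian $\chi^2$ test at noncentrality $\lambda$.

### 2.3 Model violation

In $N_\sigma$ we replace the subtraction of $r$ by the removal of the diagonal terms, as in [12]:
$$T=T(Y_1,\dots,Y_n)=\frac1{\sqrt{2r}}\sum_{i\ne t}Y_i\cdot Y_t .$$
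We write $T_{\rm raw}$ for this score computed from the unflipped data with $n_0=\lceil N/2\rceil-1$.

To calibrate $T$ we use testing by betting [13]. The bets follow a Doob martingale [14] in an auxiliary Gaussian experiment. For a scalar mean, this design is due to Martinez-Taboada and Ramdas [7].

Take $0<s<\alpha/5$ and define $z$ by $\mathbb P(\bar\chi_r(0)>z)=\alpha-5s$. Fix a smooth nondecreasing $g_0$ that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$, and put
$$g(x)=s+(1-s)\,g_0\big((x-z)/s\big).$$
Let $Z_1,\dots,Z_n$ be independent $\mathcal N(0,I_r/n)$ vectors, and let $\mathbb E_Z$ average over them. Define
$$G_t=\mathbb E_Z\,g\big(T(Y_1,\dots,Y_t,Z_{t+1},\dots,Z_n)\big),$$
$$T^{(t)}=T(Y_1,\dots,Y_{t-1},0,Z_{t+1},\dots,Z_n),\qquad b_t=\sqrt{\tfrac2r}\Big(\sum_{i<t}Y_i+\sum_{i>t}Z_i\Big),$$
$$\beta_t=\mathbb E_Z[g'(T^{(t)})\,b_t]/G_{t-1},\qquad u_t=U\beta_t/\sqrt n .$$
If an entry of $u_t$ exceeds $1/2$ in absolute value, we replace $u_t$ by 0. The bet $u_t$ depends only on the pilot and on earlier rounds. The wealth against a candidate $p'$ is
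$$W(p')=\prod_{t=1}^n e^{u_t\cdot(\tilde p-p')}\prod_{j=1}^m\big(1+u_{tj}(X_{tj}-\tilde p_j)\big).$$
For a linear pair, $W$ is constant on $\mathcal H$, so no search over nuisance parameters is needed.

**The test.** For a linear pair, reject if $W(p^0)\ge1/(\alpha-s)$ or $T_{\rm raw}\ge s^{-1/2}$. For other pairs, reject if $W(p')\ge1/(\alpha-s)$ for all $p'\in\mathcal H\cap\mathcal C$.

## 3 Results

**Number of shots.** The score alone gives a guarantee from two shots onward.

**Proposition 1.** *Take any linear pair and $N\ge2$. If $p\in\mathcal H$, then $\mathbb E T_{\rm raw}=0$ and $\mathbb ET_{\rm raw}^2\le1$. If $p\in\mathcal M$ and $x\ge0$, then*
$$\mathbb P(T_{\rm raw}\le x)\le 34\,(x+7)\sqrt r/\lambda_6(p).$$

The proof is in appendix A. Deviations of order $\sqrt r$ are therefore detected, however many parameters are fitted.

**False alarms.**

**Theorem 2.** *The test has level $\alpha$ for every model, every $N\ge3$, and all choices of $s$, $c$ and $1\le n_0\le N-2$.*

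*Proof.* Given the past, the entries of $X_t$ are independent, so
$$\mathbb E\prod_j\big(1+u_{tj}(X_{tj}-\tilde p_j)\big)=\prod_j\big(1+u_{tj}(p_j-\tilde p_j)\big)\le e^{u_t\cdot(p-\tilde p)}.$$
All factors are positive, and hence $\mathbb EW(p)\le1$. By Markov's inequality, $W(p)\ge1/(\alpha-s)$ has probability at most $\alpha-s$.

The only other way to reject a true hypothesis is $T_{\rm raw}\ge s^{-1/2}$ in the linear case, or $p\notin\mathcal C$ otherwise. Each has probability at most $s$ by Chebyshev's inequality. ∎

**Power in any dimension.** The following is the main result.

**Theorem 3.** *For $\alpha,\epsilon\in(0,1)$ there are $s$, $\kappa$ and $c\ge6$, depending only on $\alpha$ and $\epsilon$, with the following property. For every $m$, every linear pair and every $N\ge4c$, the test with $n_0=\lceil\kappa N\rceil$ satisfies*
$$\mathbb P_p(\text{reject})\ge\pi_r(\lambda_c(p))-\epsilon\qquad\text{for all }p\in\mathcal M\cap[0,1]^m.$$

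The proof is in appendix C. The number of shots need not grow with $m$, even logarithmically. In that regime some estimated weights can be badly wrong. Lemma A shows that they carry too little leverage to matter.

Some regularization is unavoidable. The alternative $p_1=0$ has $\lambda_0=\infty$ against the hypothesis $p_1=10^{-9}/N$, yet it is almost undetectable. When all $N\sigma_j^2\gg c$ we have $\lambda_c\approx\lambda_0$, and then the power cannot be improved.

**Theorem 4.** *For all $\alpha,\epsilon,\Lambda$ there is a $\mu$ with the following property. Take a linear pair and $p^*\in\mathcal H$ with $Np_j^*(1-p_j^*)\ge\mu$ for all $j$, and let $0<\lambda\le\Lambda\sqrt r$. Every level-$\alpha$ test has power at most $\pi_r(\lambda)+\epsilon$ at some $p\in\mathcal M\cap[0,1]^m$ with $|\lambda_0(p)/\lambda-1|\le\epsilon$.*

The proof is in appendix D.

**Error bars.** Consider a model $p=p^{\rm off}+J\theta$, with $J$ of full column rank, and a parameter $\psi=e\cdot\theta$ with $e\ne0$. Put
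$$\Delta_c^2=e^{\mathsf T}\Big(J^{\mathsf T}\operatorname{diag}\Big(\frac N{\sigma_j^2+c/N}\Big)J\Big)^{-1}e .$$
For $c=0$ this is the Cramér–Rao bound. Let $z_{\alpha/2}$ be the upper $\alpha/2$ normal quantile.

**Corollary 5.** *There is a $c=c(\alpha,\epsilon)$ such that, for every such model and $N\ge4c$, there is a confidence set for $\psi$ with coverage at least $1-\alpha$ and expected total length at most $(1+\epsilon)\,2z_{\alpha/2}\Delta_c$ at every $\theta$.*

*Proof.* For each $\psi_0$, test the hypothesis $\psi=\psi_0$ with Theorem 3 at level $\alpha-\alpha'$ and accuracy $\epsilon'$. Reject also if $T_{\rm raw}\ge\alpha'^{-1/2}$. The retained values form a set with coverage at least $1-\alpha$.

Here $r=1$ and $\lambda_c=x^2$, with $x=(\psi_0-\psi)/\Delta_c$. The value $\psi_0$ is retained with probability at most $1-\pi_1(x^2)+\epsilon'$, where $\pi_1$ is taken at level $\alpha-\alpha'$. By Proposition 1, this probability is also at most $34(\alpha'^{-1/2}+7)/x^2$.

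Integrate the first bound over $|x|\le B$ and the second over $|x|>B$. The expected length is at most
$$\Delta_c\big(2z_{(\alpha-\alpha')/2}+2B\epsilon'+68(\alpha'^{-1/2}+7)/B\big).$$
Choose $\alpha'$ small, then $B$ large, then $\epsilon'$ small. ∎

As an example, take the sine model of [1] with known frequency and an even number $m\ge6$ of equally spaced phases $\phi_j$. Fit the offset and both quadratures, and let the true curve be $\frac12+A\sin\phi_j$. The OLS estimate of $A$ has variance $(1-3A^2)/(2Nm)$. By symmetry $A$ decouples from the other parameters, and as $m\to\infty$,
$$Nm\,\Delta_c^2\to\frac{A^2w}{1-w},\qquad w=\sqrt{1-\frac{4A^2}{1+4c/N}} .$$
For the value $A=0.48$ used in [1] and $N\gg c$, this is $0.0896$, against $0.1544$ for OLS. Up to the factor $1+\epsilon$, the guaranteed error bars are thus 24% shorter than the asymptotic OLS ones. At $A=\frac12$ the ratio of lengths tends to zero as $N/c\to\infty$. The gain from using the binomial variance therefore persists with many shots, and at full contrast it is unbounded.

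**Nonlinear models.** Frequencies and decay rates enter the model nonlinearly.

**Theorem 6.** *Let $\mathcal H\subset\mathcal M$ be compact subsets of two nested embedded $C^2$ submanifolds of $\mathbb R^m$, whose dimensions differ by $r\ge1$. The conclusion of Theorem 3 holds with $c$ depending also on $\mathcal H$ and $\mathcal M$. It applies to every $p\in\mathcal M\cap[0,1]^m$ for which the infimum in $\lambda_c(p)$ is attained in the interior of $\mathcal H$, relative to its manifold.*

The proof is in appendix C. The sets may extend outside $[0,1]^m$, so probabilities equal to 0 or 1 are allowed. The theorem covers the sine, exponential and Rabi models of [1] on compact parameter ranges where the parameters are identifiable and the Jacobian has full rank.

**Comparison with $N_\sigma$.** The normal reading of $N_\sigma$ can fail in two ways.

First, take a single known probability with $Np=\mu\ll1$. One count occurs with probability about $\mu$ and gives $N_\sigma\approx1/(\sqrt2\mu)$. The worst-case tail therefore decays only inversely with the threshold.

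Second, compare two runs of the same experiment, so that $\mathcal H=\{p_{2i-1}=p_{2i},\ i\le r\}$, and let all $p_j=\frac12$. At the maximum likelihood fit, a pair with counts $k,k'$ and total $S$ contributes $2N(k-k')^2/(S(2N-S))$ to $\chi^2$. We count this as 0 if $S\in\{0,2N\}$. By the hypergeometric variance formula, its mean is
$$\frac{2N}{2N-1}\,(1-2^{1-2N}),$$
which exceeds 1 for $N\ge2$. For every fixed $N\ge2$, the correct model thus gives $N_\sigma\to\infty$ as $r\to\infty$. Theorems 2 and 3 apply to this example for all $r$.

## 4 Discussion

For linear models, not knowing the binomial variances costs at most a fixed number of pseudo-counts per data point, for any prescribed loss of power. The same construction gives error bars and a model violation test, and their validity does not depend on how the regularization is tuned.

The results have limits. We have not computed $c(\alpha,\epsilon)$, and the value from our proof will be large. We therefore make no claim of sharp power at $N=60$, although Proposition 1 and Theorem 2 apply there. No simulations were performed. The power bound is dimension-free only for linear models. We treat two-outcome measurements with equal numbers of shots, and we do not analyse the bias of point estimates.

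## References

1. P. T. Eendebak, *Quantum measurement fitting*, arXiv:2503.02460.
2. E. Nielsen et al., *Gate set tomography*, Quantum 5, 557 (2021).
3. G. Osius and D. Rojek, J. Amer. Statist. Assoc. 87, 1145 (1992).
4. S. Anatolyev and M. Sølvsten, *Testing many restrictions under heteroskedasticity*, arXiv:2003.07320.
5. T. Moroder et al., *Certifying experimental errors in quantum experiments*, arXiv:1204.3644.
6. L. Wasserman, A. Ramdas and S. Balakrishnan, *Universal inference*, arXiv:1912.11436.
7. D. Martinez-Taboada and A. Ramdas, *Gaussian-efficient testing by betting on the mean of bounded data*, arXiv:2608.21694.
8. J. Ming et al., *A triply efficient finite-sample confidence interval for bounded means*, arXiv:2607.18661.
9. A. Derumigny, L. Girard and Y. Guyonvarch, *Can we have it all?*, arXiv:2507.16776.
10. R. L. Berger and D. D. Boos, J. Amer. Statist. Assoc. 89, 1012 (1994).
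11. I. Diakonikolas and D. M. Kane, *A new approach for testing properties of discrete distributions*, FOCS 2016.
12. S. X. Chen and Y.-L. Qin, Ann. Statist. 38, 808 (2010).
13. I. Waudby-Smith and A. Ramdas, J. R. Stat. Soc. B 86, 1 (2024).
14. N. W. Koning and S. van Meer, *Anytime validity is free*, arXiv:2501.03982.
15. Yu. I. Ingster and I. A. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*, Springer (2003).

## A Variance estimation details

Put $P=OO^{\mathsf T}$ and $\rho_j=\sigma_j^2/v_j$, and define
$$\delta=\sqrt n\,U^{\mathsf T}(p-p^0),\qquad\Gamma=O^{\mathsf T}\operatorname{diag}(\rho_j)O,\qquad\Gamma'=O^{\mathsf T}\operatorname{diag}\big((p_j-\tilde p_j)^2/v_j\big)O .$$
Given the pilot, the $Y_t$ are independent with mean $\delta/n$ and covariance $\Gamma/n$. With $U_j$ the $j$th row of $U$, our two error measures are
$$\eta^2=\frac{\|\Gamma-I\|_F^2+\|\Gamma'\|_F^2}r,\qquad\omega^2=\frac{1+\max_j|U_j|^2}n .$$
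Since $P$ is a projection of rank $r$,
$$\|O^{\mathsf T}\operatorname{diag}(x)O\|_F^2=\sum_{j,l}P_{jl}^2x_jx_l\le\sum_jP_{jj}x_j^2,\qquad\sum_jP_{jj}=r.\tag2$$

For the rest of this appendix the pair is linear. Let $D(v)=\min_{p'\in\mathcal H}\sum_j(p_j-p_j')^2/v_j$. For $p\in\mathcal M$ we have $|\delta|^2=nD(v)$.

Take fixed positive weights $\bar v$ with $D(\bar v)>0$, and let $a_j$ be the fraction of $D(\bar v)$ contributed by setting $j$ at the minimizer. Then
$$\Big(\sum_ja_j\frac{v_j}{\bar v_j}\Big)^{-1}\le\frac{D(v)}{D(\bar v)}\le\sum_ja_j\frac{\bar v_j}{v_j}.\tag3$$
The upper bound follows by inserting that minimizer. For the lower bound, let $f$ be its residual divided entrywise by $\bar v$. Then $f\cdot(p-p')=D(\bar v)$ for all $p'\in\mathcal H$, and we apply Cauchy–Schwarz.

**Lemma A.** *For a linear pair:*

(a) $\mathbb E\|\Gamma\|_F^2\le r$ *for all $n_0\ge0$ and all $p$.*

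(b) *As $n_0\min_j\sigma_j^2\to\infty$, $\mathbb E\eta^2\to0$. For $p\in\mathcal M\setminus\mathcal H$, also $D(v)/D(\sigma^2)\to1$ in probability. Both limits are uniform in all other quantities.*

*Proof.* The projection onto $V^{-1/2}E_i$ has $j$th diagonal entry
$$\max_{x\in E_i}\frac{x_j^2/v_j}{\sum_lx_l^2/v_l}=\frac{\tau_i}{\tau_i+v_j},\qquad\tau_i=\sup_{x\in E_i}\frac{x_j^2}{\sum_{l\ne j}x_l^2/v_l}\in[0,\infty],$$
where $0/0=0$. The numbers $\tau_0\le\tau_1$ are independent of $k_j$, and
$$P_{jj}=\frac{v_j(\tau_1-\tau_0)}{(\tau_0+v_j)(\tau_1+v_j)},$$
with limits taken when $\tau_i=\infty$. So, with the other weights fixed,
$$v_jP_{jj}\ \text{ is nondecreasing and }\ P_{jj}/v_j\ \text{ is nonincreasing in }v_j.\tag4$$

(a) Fix $j$ with $\sigma_j>0$ and drop the index. Add four independent shots to the pilot, and let $K$ and $L$ count the ones and zeros among all $n_0+4$. Then
$$\sigma^4\,\mathbb P(k=i)=\frac{(i+1)(i+2)(n_0-i+1)(n_0-i+2)}{(n_0+1)(n_0+2)(n_0+3)(n_0+4)}\,\mathbb P(K=i+2).$$
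The denominator is at least $(n_0+2)^4$, and $K(K-1)(K+3)\le(K+1)^3$. Therefore
$$\frac{\mathbb E[\rho^2/v]}{(n_0+2)^2}\le\mathbb E\frac{K(K-1)L(L-1)}{(K+1)^3(L+1)^3}\le\mathbb E\frac1{(K+3)(L+3)}\le\frac{\mathbb E[1/v]}{(n_0+2)^2}.$$
The last step uses $K\ge k$ and $L\ge n_0-k$.

Now condition on the other settings and write $\phi(v)=vP_{jj}\ge0$. By (4), $\phi$ is nondecreasing, while $\rho^2-1$ is positive exactly when $v<\sigma^2$. Hence
$$\mathbb E[P_{jj}(\rho^2-1)]\le\phi(\sigma^2)\,\mathbb E[(\rho^2-1)/v]\le0 .$$
When $\sigma_j=0$ the left side is also nonpositive. Sum over $j$ and use (2).

(b) Let $R_j=\max(\rho_j,1/\rho_j)$ and $\varphi_j=(\rho_j-1)^2+(p_j-\tilde p_j)^4/v_j^2$. Let $P^*_{jj}$ be $P_{jj}$ with $v_j$ replaced by $\sigma_j^2$. It is independent of $k_j$, and (4) gives $P_{jj}^*/R_j\le P_{jj}\le R_jP^*_{jj}$. Thus
$$\mathbb E[P_{jj}\varphi_j]\le\mathbb EP_{jj}^*\;\mathbb E[R_j\varphi_j]\le\mathbb EP_{jj}\;\mathbb ER_j\;\mathbb E[R_j\varphi_j].$$
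By (2), $\mathbb E\eta^2\le\max_j\mathbb ER_j\,\mathbb E[R_j\varphi_j]$. It remains to study a single binomial variable.

We have
$$\frac1\rho=\frac{k+3}{(n_0+2)p}\cdot\frac{n_0-k+3}{(n_0+2)(1-p)} .$$
Both factors tend to 1 in probability and have bounded moments of every order. Their reciprocals also have bounded moments, because $\mathbb E(k+1)^{-q}\le q!/(n_0p)^q$ for integers $q\ge1$. Further, $(p-\tilde p)^2/\sigma^2=O(1/n_0)$ in every $L^q$.

Hence $\mathbb ER_j\to1$ and $\mathbb E[R_j\varphi_j]\to0$. Also $\rho_j$ and $1/\rho_j$ tend to 1 in $L^1$, so (3) gives the last claim. ∎

**Proof of Proposition 1.** Put $\gamma=\|\Gamma\|_F/\sqrt r$. Given the pilot, the score has mean $\bar T=(1-1/n)|\delta|^2/\sqrt{2r}$ and variance
$$(1-\tfrac1n)\gamma^2+2(1-\tfrac1n)^2\,\delta^{\mathsf T}\Gamma\delta/r\le\gamma^2+2\sqrt2\,\gamma\bar T .$$
For $p\in\mathcal H$ we have $\delta=0$, and Lemma A(a) gives the first claim.

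Otherwise, the conditional probability of $T_{\rm raw}\le x$ is at most $(2x+14\gamma)/\bar T$. This is trivial if $\bar T<2\max(x,\gamma)$, and follows from Chebyshev's inequality if not.

By symmetry assume $p_j\le\frac12$. Then $v_j\le(k_j+3)/(n_0+1)$ and $\|k_j\|_{L^2}\le\frac32n_0p_j+\frac12$. Since $n_0+1\ge N/2$, we get $\|v_j\|_{L^2}\le3\bar v_j$ with $\bar v_j=\sigma_j^2+6/N$.

As $n\ge\max(2,N/2)$, (3) gives $\|1/\bar T\|_{L^2}\le12\sqrt{2r}/\lambda_6$. Cauchy–Schwarz and $\mathbb E\gamma^2\le1$ finish the proof. ∎

## B Gaussian approximation

**Lemma B.** *Fix the pilot, and suppose $\eta,\omega\le1$ and $|\delta|^2\le\Lambda\sqrt r$. Then:*

(a) $|\mathbb Ef(T)-\mathbb Ef(\bar\chi_r(|\delta|^2))|\le C(\eta+\omega)$ *for every bounded $f$ with three bounded derivatives.*

(b) $\mathbb E\max_t|\beta_t|^2\le C$.

(c) $\mathbb P\big(W(p^0)\ge\frac1{\alpha-2s}\big)\ge\mathbb P\big(\bar\chi_r(|\delta|^2)\ge z+2s\big)-C(\eta+\omega)$.

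*The constants depend only on $\Lambda,\alpha,s$ and the bounds on the derivatives of $f$.*

*Proof.* **Moments.** Independent centred vectors satisfy
$$\mathbb E\Big|\sum x_i\Big|^4\le3\Big(\sum\mathbb E|x_i|^2\Big)^2+\sum\mathbb E|x_i|^4.\tag5$$
For a positive semidefinite matrix $M$ we claim
$$\mathbb E(b_t^{\mathsf T}Mb_t)^2\le C\|M\|_F^2/r.\tag6$$
Split $\sqrt{r/2}\,M^{1/2}b_t$ into three parts.

- The centred shot terms $M^{1/2}U_j(X_{ij}-p_j)/\sqrt n$ have squared norm at most $\|M\|_F$. Their total second moment is at most $\operatorname{tr}M\Gamma\le2\sqrt r\|M\|_F$, and we apply (5).
- The Gaussian part has fourth moment at most $3(\operatorname{tr}M)^2\le3r\|M\|_F^2$.
- The mean has squared norm at most $\delta^{\mathsf T}M\delta\le\Lambda\sqrt r\|M\|_F$.

This proves (6), also when each $Z_i$ is shifted by $\delta/n$. Since $G_{t-1}\ge s$, Jensen's inequality gives (6) for $\beta_t$ in place of $b_t$. We use it with $M=I$, $\Gamma$, $\delta\delta^{\mathsf T}$, $\Gamma'$ and the matrix absolute value of $\Gamma-I$. The right side is at most $C$ for the first three and $C\eta^2$ for the last two.

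Given $b_t$, the centred part of $b_t\cdot Y_t$ is a sum of independent terms bounded by $\omega|b_t|$, with total variance $b_t^{\mathsf T}\Gamma b_t/n$. By (5), (6) and Cauchy–Schwarz, $\zeta=b_t\cdot Y_t$ satisfies
$$\mathbb E\zeta^2\le C/n,\qquad\mathbb E|\zeta|^3\le C\omega/n,\qquad\mathbb E\zeta^4\le C\omega^2/n.\tag7$$
The same bounds hold for $\beta_t\cdot Y_t$, $b_t\cdot Z_t$ and $b_t\cdot(Z_t+\delta/n)$.

**(a)** We use Lindeberg's method and replace the $Y_t$ one at a time by $Z_t+\delta/n$. As a function of its $t$th argument $y$, the score is $T^{(t)}+b_t\cdot y$, with the later Gaussians shifted. In the Taylor expansion of $f$, the first-order terms agree in expectation. The second-order terms differ by at most $C\,\mathbb E|b_t^{\mathsf T}(\Gamma-I)b_t|/n\le C\eta/n$. The remainders are at most $C\omega/n$ by (7).

After all replacements the score is
$$\Big(\big|\delta+\textstyle\sum_tZ_t\big|^2-\sum_t|Z_t+\delta/n|^2\Big)\big/\sqrt{2r}.$$
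The first term in the numerator is $\chi^2_r(|\delta|^2)$. The second is within $C\sqrt{r/n}$ of $r$ in $L^1$. This proves (a).

**(b)** We have $|\beta_t|^2\le C(1+|\sum_{i<t}Y_i|^2/r)$. By Doob's inequality,
$$\mathbb E\max_t\Big|\sum_{i<t}Y_i\Big|^2\le8\operatorname{tr}\Gamma+2|\delta|^2\le Cr .$$

**(c)** Write $\mathbb E_{t-1}$ for expectation given the rounds before $t$, and $O_1(x)$ for a variable with $L^1$ norm at most $Cx$. Put $\xi_t=\beta_t\cdot Y_t$ and $x_t=G_t/G_{t-1}-1$.

Now $G_t=\mathbb E_Zg(T^{(t)}+b_t\cdot Y_t)$ and $G_{t-1}=\mathbb E_Zg(T^{(t)}+b_t\cdot Z_t)$. Taylor expansion and (7) give
$$x_t=\xi_t+q_t+O_1(\omega/n),\qquad q_t=\frac{\mathbb E_Z\big[g''(T^{(t)})\big((b_t\cdot Y_t)^2-|b_t|^2/n\big)\big]}{2G_{t-1}} .$$
Expansions of lower order give $\mathbb E(x_t-\xi_t)^2\le C\omega^2/n$, $\mathbb Ex_t^2\le C/n$ and $\mathbb E|x_t|^3\le C\omega/n$. Since $1+x_t\ge s$,
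$$\log(G_t/G_{t-1})=\xi_t-\tfrac12\xi_t^2+q_t+O_1(\omega/n).\tag8$$

The entries of $U\beta_t/\sqrt n$ are at most $\omega|\beta_t|$ in absolute value. By (b), no bet is replaced by zero except on an event of probability at most $C\omega^2$. Put $Q_t=\frac1n\sum_j(U\beta_t)_j^2(X_{tj}-\tilde p_j)^2$, so that $\mathbb E_{t-1}Q_t=\beta_t^{\mathsf T}(\Gamma+\Gamma')\beta_t/n$. Outside that event, the logarithm of the $t$th factor of $W(p^0)$ is
$$\xi_t-\tfrac12Q_t+O_1(\omega/n).\tag9$$
Indeed $|\log(1+x)-x+x^2/2|\le|x|^3$ for $|x|\le\frac12$, so the remainder is at most $\omega|\beta_t|Q_t$.

The main terms of (8) and (9) differ by $d_t=q_t+\frac12(Q_t-\xi_t^2)$. The quantities that enter $\mathbb E_{t-1}d_t$ are
$$\frac{b_t^{\mathsf T}(\Gamma-I)b_t}n+\frac{(b_t\cdot\delta)^2}{n^2}\qquad\text{and}\qquad\frac{\beta_t^{\mathsf T}\Gamma'\beta_t}n-\frac{(\beta_t\cdot\delta)^2}{n^2}.$$
By (6), $\mathbb E|\mathbb E_{t-1}d_t|\le C(\eta+1/n)/n$.

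The conditional variance of $Q_t$ is at most $\omega^2|\beta_t|^2\,\mathbb E_{t-1}Q_t$. With (6) and (7), this gives $\mathbb Ed_t^2\le C\omega^2/n$. The variables $d_t-\mathbb E_{t-1}d_t$ are orthogonal, so $\sum_td_t=O_1(\eta+\omega)$.

Sum over $t$ and use $G_n=g(T)$. Outside the exceptional event,
$$\log W(p^0)=\log\big(g(T)/G_0\big)+O_1(\eta+\omega).\tag{10}$$

The last step of (a), with $\delta=0$, gives $G_0\le s+(\alpha-5s)+C\omega$. We may assume $C\omega\le s$, since otherwise (c) holds with a larger constant. Then $g(T)/G_0\ge1/(\alpha-3s)$ whenever $T\ge z+s$. Markov's inequality in (10) gives
$$\mathbb P\big(W(p^0)\ge\tfrac1{\alpha-2s}\big)\ge\mathbb P(T\ge z+s)-C(\eta+\omega).$$
Finally, apply (a) to $f(x)=g_0((x-z-s)/s)$. ∎

## C Power of the test

The law of $\bar\chi_r(\Lambda\sqrt r)$ depends continuously on $(r,\Lambda)\in(\mathbb N\cup\{\infty\})\times[0,\infty)$, where the law at $r=\infty$ is $\mathcal N(\Lambda/\sqrt2,1)$. Its distribution function is continuous and strictly increasing on the support. By Chebyshev's inequality, the variable tends to $+\infty$ in probability as $\Lambda\to\infty$, uniformly in $r$. By compactness we can therefore choose $s=s(\alpha,\epsilon)$ so that
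$$\mathbb P\big(\bar\chi_r((1-2s)\lambda)\ge z+2s\big)\ge\pi_r(\lambda)-\epsilon/2\qquad\text{for all }r\ge1,\ \lambda\ge0.\tag{11}$$
Below, $\lambda=\lambda_c(p)$.

**Proof of Theorem 3.** Put $\Lambda=34(s^{-1/2}+7)/\epsilon$. Since $c\ge6$, we have $\lambda_6\ge\lambda$. If $\lambda>\Lambda\sqrt r$, Proposition 1 shows that $T_{\rm raw}$ rejects with probability at least $1-\epsilon$.

Suppose now that $\lambda\le\Lambda\sqrt r$, and work with the flipped data. Let $C\ge1$ be the constant of Lemma B(c) for $2\Lambda$. Choose $\kappa\le s/2$ with $C\sqrt\kappa\le\epsilon/8$.

Always $|U_j|^2=P_{jj}/v_j\le(n_0+2)/3$. For $N\ge12/\kappa$ this gives $\omega^2\le\kappa$, and also $n/N\ge1-s$.

By (1), $n_0\sigma_j^2\ge\kappa c/2$ for all $j$. By Lemma A(b), we can choose $c\ge3/\kappa$, depending only on $\alpha$ and $\epsilon$, so that with probability at least $1-\epsilon/4$,
$$C\eta\le\epsilon/8,\qquad(1-2s)\lambda\le|\delta|^2\le2\lambda .$$
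For such a pilot, Lemma B(c) and (11) give conditional power at least $\pi_r(\lambda)-3\epsilon/4$. Averaging over the pilot completes the proof. ∎

**Proof of Theorem 6.** Take $\kappa=s/2$ and work with the flipped data. Let $B$ denote constants that depend only on $\mathcal H,\mathcal M,\alpha,\epsilon$. Put $\|x\|^2=N\sum_jx_j^2/\sigma_j^2$, so that
$$\sqrt N\,|x|\le\|x\|\le N\sqrt{2/c}\,|x|.\tag{12}$$

Write $E_i(y)$ for the tangent spaces at $y\in\mathcal H$. By smoothness and compactness, $x-y$ is within Euclidean distance $B|x-y|^2$ of $E_0(y)$ for $x\in\mathcal H$, and of $E_1(y)$ for $x\in\mathcal M$. The projection onto $E_0(y)$ is $B$-Lipschitz in $y$. These bounds are uniform in the flip, since $\nu^2\ge\frac12$.

With probability at least $1-\epsilon/4$, the pilot satisfies $\|\tilde p-p\|\le B$ and, for all $j$,
$$|v_j/\sigma_j^2-1|\le\eta_0,\qquad(\tilde p_j-p_j)^2\le\eta_0v_j .$$
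Here $\eta_0\le s$ can be made arbitrarily small by increasing $c$. Fix such a pilot. Then $\eta\le3\eta_0$ by (2), and $\omega^2\le B/c$.

For $p'\in\mathcal C$ put $x=|p'_j-p_j|$. Since $p_j'(1-p_j')\le\sigma_j^2+x$, we have $x\le B\sigma_j/\sqrt N+\sqrt{Bx/N}$. As $N\sigma_j^2\ge1$, it follows that $\|p'-p\|\le B$.

If $\mathcal H\cap\mathcal C$ is empty, the test rejects. Otherwise $\lambda\le B$ and $|\delta|\le B$. Let $y$ attain the infimum defining $\lambda$. The points $y$ and $p^0$, and all of $\mathcal H\cap\mathcal C$, lie within Euclidean distance $B/\sqrt N$ of $p$. So does the point $x^0$ of $p^0+E_0(p^0)$ nearest to $p$ in $\|\cdot\|$.

The tangent space bounds and (12) show that each of the following distances is at most $B/\sqrt c$ in $\|\cdot\|$:

- from $p$ to $p^0+E_1(p^0)$;
- from $x^0$ to $y+E_0(y)$;
- from any $p'\in\mathcal H\cap\mathcal C$ to $p^0+E_0(p^0)$.

Because $y$ is an interior minimizer, the distance from $p$ to $y+E_0(y)$ is $\sqrt\lambda$. Also $n/v_j\ge(1-2s)N/\sigma_j^2$. The first two bounds therefore give
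$$|\delta|\ge\sqrt{(1-2s)\lambda}-B/\sqrt c .$$
The third gives, for all $p'\in\mathcal H\cap\mathcal C$,
$$|\log W(p')-\log W(p^0)|\le\max_t|\beta_t|\cdot\sqrt n\,|U^{\mathsf T}(p'-p^0)|\le\max_t|\beta_t|\,B/\sqrt c .$$
By Lemma B(b), this is smaller than $\log\frac{\alpha-s}{\alpha-2s}$ except with probability $B/c$.

Moving the mean of a standard Gaussian vector by $B/\sqrt c$ changes any probability by at most $B/\sqrt c$. Lemma B(c) and (11) thus give conditional power at least $\pi_r(\lambda)-\epsilon/2-B(\eta_0+c^{-1/2})$. For large $c$ the last term is at most $\epsilon/4$, and we average over the pilot. ∎

## D Optimality

We prove Theorem 4 by the second moment method [15]. Suppose it fails along a sequence with $\mu\to\infty$. Passing to a subsequence, we may assume that $\lambda/\sqrt r\to\Lambda'$ and that $r$ is constant or tends to infinity. Let $\mathbb Q_0$ and $\mathbb Q_1$ be the limit laws of $\bar\chi_r(0)$ and $\bar\chi_r(\lambda)$, and put $\ell=d\mathbb Q_1/d\mathbb Q_0$.

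Construct $O$ and $T$ from the unflipped data with $n=N$, $p^0=\tilde p=p^*$ and $v_j=p_j^*(1-p_j^*)$. Draw $\delta$ uniformly from the sphere of radius $\sqrt\lambda$ in $\mathbb R^r$, and set
$$h=O\delta,\qquad p=p^*+V^{1/2}h/\sqrt N\in\mathcal M .$$
We have $\mathbb E\sum_jh_j^4\le3\lambda^2\sum_jP_{jj}^2/r^2\le3\Lambda^2$. Condition on $\max_j|h_j|\le\mu^{1/8}$, an event whose probability tends to 1.

Then $|p_j-p_j^*|\le\mu^{-3/8}v_j$. Hence $p\in[0,1]^m$, $\lambda_0(p)/\lambda\to1$ and $\eta,\omega\to0$, uniformly in $h$. By Lemma B(a), $T$ converges in law to $\mathbb Q_0$ under $p^*$, and to $\mathbb Q_1$ under the mixture of these alternatives.

Let $\mathcal L$ be the likelihood ratio of the mixture to $p^*$. With primes denoting independent copies,
$$\mathbb E_{p^*}\mathcal L^2=\mathbb E\prod_j(1+h_jh_j'/N)^N\le(1+o(1))\,\mathbb Ee^{\delta\cdot\delta'},$$
where the last expectation is over the unconditioned spheres.

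For constant $r$, this expectation is the second moment of the Gaussian mixture likelihood ratio. That ratio is a function of the norm, so the limit is $\int\ell^2d\mathbb Q_0$. For $r\to\infty$, the expectation is at most $e^{\lambda^2/(2r)}\to e^{\Lambda'^2/2}=\int\ell^2d\mathbb Q_0$.

Expanding the square, for every bounded continuous $f$ we obtain
$$\limsup\mathbb E_{p^*}(\mathcal L-f(T))^2\le\int(\ell-f)^2d\mathbb Q_0 .$$
The average power of any level-$\alpha$ test is at most $x\alpha+\mathbb E_{p^*}(\mathcal L-x)_+$ for every $x\ge0$. Letting $f\to\ell$ in $L^2(\mathbb Q_0)$, its limit superior is at most
$$\inf_{x\ge0}\Big[x\alpha+\int(\ell-x)_+\,d\mathbb Q_0\Big].$$
This is the Neyman–Pearson power for $\mathbb Q_0$ against $\mathbb Q_1$. Since $\ell$ is nondecreasing, it equals $\lim\pi_r(\lambda)$. Some alternative in the mixture therefore has power at most $\pi_r(\lambda)+o(1)$, a contradiction. ∎
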